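\documentclass[12pt,reqno]{amsart}

\newcommand{\seq}{\subseteq}
\newcommand{\stm}{\setminus}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{Zero-sum subsets of sum-full sets can be found by voting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=16pt

\begin{abstract}
Suppose that a finite, nonempty set $A$ in an abelian group satisfies
$A\seq A+A$. Lev, Nagy, and Pach proved that some nonempty subset of $A$ then
adds up to zero. We give a proof consisting of one minimal choice and one
count.
\end{abstract}

\maketitle

\section{Introduction: From sums to zero sums}

We say that a set $A$ in an abelian group is \emph{sum-full} if $A\seq A+A$,
and \emph{zero-sum-free} if none of its finite, nonempty subsets adds up to
$0$. In 2010, Gjergji Zaimi~\cite{b:z} asked whether a finite, nonempty set
of reals can have both properties.

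Two partial answers produced zero sums with repeated terms. Hsien-Chih Chang,
in a reply to~\cite{b:z} reproduced in~\cite{b:br}, obtained such a sum by
passing to a minimal sum-full subset and adding up the representations of all
its elements. Taras Banakh and Alex Ravsky~\cite{b:br} obtained one in which
no element is used more than twice. The question was settled, for all abelian
groups, by Vsevolod Lev, J\'anos Nagy, and P\'eter P\'al Pach~\cite{b:lnp}.

The purpose of this note is to give a simpler proof of their result.
\begin{theorem}[Lev--Nagy--Pach]\label{t:main}
In any abelian group, every finite, nonempty, sum-full set has a nonempty
subset whose elements add up to $0$.
\end{theorem}

As in~\cite{b:lnp}, we fix a representation $a=a'+a''$ of each element $a$,
and look for a family of these equalities whose sum has no repeated terms
after cancellation. The group plays no part in finding such a family.

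Suppose, then, that $A$ is any finite, nonempty set, and that to each
$a\in A$ two elements $a',a''\in A$ are assigned. We call them the
\emph{summands} of $a$; they may be equal to each other or to $a$. For
$B\seq A$, let $L(B)$ be the list of the $2|B|$ summands $b',b''$ $(b\in B)$,
with repetitions kept.
\begin{lemma}\label{l:main}
There is a nonempty set $B\seq A$ such that every element of $B$ occurs in
$L(B)$ once or twice, and every element of $A\stm B$ occurs in $L(B)$ at most
once.
\end{lemma}

Theorem~\ref{t:main} follows at once. If $A$ is sum-full, choose the summands
so that $a=a'+a''$ for all $a\in A$, and take $B$ as in the lemma. In the
equality
  $$ \sum_{b\in B} b = \sum_{b\in B} (b'+b''), $$
cancel one copy of each element of $B$ from both sides. This leaves $0$ on
the left, and a sum of $|B|\ge 1$ pairwise distinct elements of $A$ on the
right.

Lemma~\ref{l:main} restates the matrix lemma of~\cite{b:lnp}, and our
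contribution is its proof. The argument of~\cite{b:lnp}, the only earlier one
known to us, is an induction. Its main step merges two columns of a matrix
and deletes two rows and two columns; a solution for the smaller matrix is
then lifted back, and corrected if necessary, in a case analysis. We retain
from that argument the observation that if $n$ integers add up to $2n$, then
either all are equal to $2$, or one is at most $1$. The idea of summing over
a minimal subset goes back to Chang. What we add is a different minimality
condition, and a weighting of the summands to which the observation applies
directly. The representations are never modified, so there is nothing to lift
or to correct, and degenerate cases need no separate treatment.

Section~\ref{s:proof} proves Lemma~\ref{l:main}, completing the proof of the
theorem. Section~\ref{s:remarks} turns the argument into an algorithm and
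recovers the matrix form of the lemma.

\section{Proof of Lemma~\ref{l:main}}\label{s:proof}

Let $B$ be minimal, by inclusion, among the nonempty subsets of $A$ such that
\begin{itemize}
\item[(i)] every element of $B$ has at least one summand in $B$;
\item[(ii)] every element of $A\stm B$ occurs in $L(B)$ at most once.
\end{itemize}
Such subsets exist, since $A$ is one of them.

Let each $b\in B$ cast two votes: one for $b'$ and one for $b''$ if both lie
in $B$, and otherwise two for the summand that lies in $B$. Thus, an element
of $B$ gets one or two votes for each of its occurrences in $L(B)$, and no
other votes.

Suppose that some $x\in B$ gets at most one vote. Then every $b\in B$ votes
for an element other than $x$, and so has a summand in $B\stm\{x\}$. Hence
$B\stm\{x\}$ is nonempty and satisfies~(i). It also satisfies~(ii), because
$x$ occurs in $L(B)$ at most once and $L(B\stm\{x\})$ is a sublist of $L(B)$.
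This contradicts the minimality of $B$.

Every element of $B$ therefore gets at least two votes and, as there are
$2|B|$ votes in all, exactly two. Consequently, it occurs in $L(B)$ once or
twice. Together with~(ii), this proves the lemma. \qed

\section{The algorithm and the matrix form}\label{s:remarks}

The proof shows how to find a set $B$ as in Lemma~\ref{l:main}, in the manner
of an election with transferable votes. Start with $B=A$. As long as some
element of $B$ gets fewer than two votes, remove one such element and vote
again. By the argument above, $B$ stays nonempty and keeps properties (i)
and~(ii), and when the process stops, each of its elements gets exactly two
votes.

For example, take the set $A=\{1,2,4,-3,-5,-6\}$ from~\cite{b:br}, with the
representations
\begin{align*}
   1 &= 4+(-3), &  2 &= 1+1,    &  4 &= 2+2, \\
  -3 &= 2+(-5), & -5 &= 1+(-6), & -6 &= (-3)+(-3).
\end{align*}
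We can remove $4$, then $2$, and then $1$, each having a single vote when its
turn comes. This leaves $B=\{-3,-5,-6\}$. Adding the three equalities in the
second line and cancelling, we get $0=2+1+(-3)$.

Finally, we deduce \cite[Lemma~1]{b:lnp} in its original matrix form.
\begin{corollary}
Let $M$ be an $n\times n$ integer matrix with all row sums equal to $1$, and
suppose that $M+I$ has no negative entries, where $I$ is the identity matrix.
Then some set of rows of $M$ adds up to a nonzero vector in $\{0,1\}^n$.
\end{corollary}

\begin{proof}
Let $e_1,\dotsc,e_n$ be the standard basis vectors. The $k$th row of $M+I$
consists of nonnegative integers with sum $2$, so it equals $e_{k'}+e_{k''}$
for some indices $k'$ and $k''$. Apply Lemma~\ref{l:main} to
$A=\{1,\dotsc,n\}$ with these summands, and add up the rows of $M$ indexed by
$B$. The $j$th coordinate of the sum is the number of occurrences of $j$ in
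$L(B)$, reduced by $1$ if $j\in B$; hence, it is $0$ or $1$. The coordinates
add up to $|B|>0$.
\end{proof}

\end{document}
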